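\documentclass[12pt]{iopart}
\begin{document}
\title[$T_{\rm c}=0$ for two planar $\pm J$ Ising models]
{Absence of a finite-temperature spin-glass transition in two
undiluted two-dimensional $\pm J$ Ising models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kitatani and Sinada argued from a scaling plot of the order parameter
distribution that $T_{\rm c}=0$ is possible for the two-dimensional $\pm J$
Ising model. We prove $T_{\rm c}=0$ for two planar models of coordination
number four with independent random signs. On the triangulated kagome
lattice, with all bonds of equal strength, the spin-glass correlations decay
exponentially, uniformly in the temperature. On the square lattice, with a
periodic set of bonds made stronger by a factor $\lambda\ge21$, they decay
exponentially at each $T>0$. The uniform square lattice, $\lambda=1$, is not
settled.
\end{abstract}

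In their reply~\cite{reply} to a comment~\cite{comment} on~\cite{ks},
Kitatani and Sinada fitted the order parameter distribution of the
square-lattice $\pm J$ model at $T=0$ to the critical form
\begin{equation}\label{form}
P_L(q)=L^{\eta/2}\bar P(qL^{\eta/2})
\left(1+\frac{\bar f(qL^{\eta/2})-k}{L^{\omega}}\right),
\end{equation}
with $\eta=0.2$ and $\omega=0.5$. They inferred that $T_{\rm c}=0$ could not
be excluded. Later numerical work~\cite{hy,houdayer,thm} and a non-rigorous
duality argument~\cite{on} strongly favour $T_{\rm c}=0$. Rigorous proofs of
the absence of order, by cluster methods~\cite{newman,desantis} or cavity
estimates~\cite{pei}, require a sufficiently high temperature. The only
published exceptions known to us are models in which the non-zero effective
bonds fail to percolate (see~\cite{bf} for the role of dilution).

Here we prove that there is no spin-glass order at any $T>0$ for two undiluted
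planar models. We state the results first. We then derive a cluster
representation which takes frustration into account, and compare it with
independent percolation. Finally we treat the square lattice.

The Hamiltonian is $H=-\sum J_{xy}\sigma_x\sigma_y$, the signs of the $J_{xy}$
are independent and fair, and $\beta=1/T$. The system is a torus of linear
size $L$ with $N$ spins, and $d(x,y)$ is the graph distance. Thermal and
disorder averages are written $\langle\cdot\rangle$ and $[\,\cdot\,]$.

The triangulated kagome lattice is constructed as follows. Call each triangle
of the kagome lattice a \emph{cell}. Put a new site at the midpoint of each
side of each cell, and join the three midpoints of the cell. A cell then has
nine bonds, forming three small triangles, one at each corner. Every site has
four neighbours, and the ferromagnet on this lattice orders at a positive
temperature~\cite{lyc}.

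\medskip\noindent
{\bf Theorem 1.} {\it On the triangulated kagome lattice with $J_{xy}=\pm1$,
there are constants $C,c>0$ such that
\begin{equation}\label{decay}
[\langle\sigma_x\sigma_y\rangle^2]\le[\,|\langle\sigma_x\sigma_y\rangle|\,]
\le C\,{\rm e}^{-c\,d(x,y)}
\end{equation}
for all $L$, all $x,y$ and all $T\ge0$.}

\medskip\noindent
{\bf Theorem 2.} {\it Divide the square lattice into $2\times2$ blocks. In each
block let three of the four internal bonds be $\pm\lambda$, and let all other
bonds of the lattice be $\pm1$. If $\lambda\ge21$, then (\ref{decay}) holds at
every $T>0$, with $C$ and $c$ depending only on $T$.}

\medskip
In both cases the spin-glass susceptibility
$\chi_{\rm SG}=N[\langle q^2\rangle]
=N^{-1}\sum_{x,y}[\langle\sigma_x\sigma_y\rangle^2]$ stays bounded as
$L\to\infty$. Hence $P_L(q)$ has width $O(1/L)$, and (\ref{form}) cannot hold
with $\eta<2$ at any positive temperature.

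We use two facts about independent bond percolation. Its threshold $p_{\rm c}$
is $1/2$ on the square lattice~\cite{kesten} and
$1-2\sin(\pi/18)=0.6527\ldots$ on the honeycomb lattice~\cite{wierman}. For
$p<p_{\rm c}$, the probability that the cluster of a given vertex reaches
distance $r$ decays exponentially in $r$~\cite{sharp}. The same decay holds on
the torus, uniformly in $L$, since balls of radius up to a fixed fraction of
its diameter are copies of balls in the plane.

First, for Theorem 1, we sum out the midpoint spins. It suffices to take
$0<T<\infty$, because the bound will be uniform and the ground-state average
is the limit $T\to0$ at fixed $L$. Put
\[
t=\tanh\beta,\qquad \kappa=t+1/t>2 .
\]
Let $S_1,S_2,S_3$ be the corner spins of a cell, and let $\mu_i$ be the
midpoint spin opposite $S_i$. Throughout, $\{i,j,k\}=\{1,2,3\}$. Let $f_i$ be
the product of the three couplings of the small triangle $(S_i,\mu_j,\mu_k)$.
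Let $\epsilon_{ij}$ be the product of the two couplings along the side
$(S_i,\mu_k,S_j)$. These six signs are independent and fair. Define
\[
s=\epsilon_{12}\epsilon_{13}\epsilon_{23},\qquad b_{ij}=\epsilon_{ij}S_iS_j ,
\]
so that $b_{12}b_{13}b_{23}=s$. We call $(f_1,f_2,f_3,s)$ the \emph{type} of
the cell, and write $n$ for the number of $f_i$ equal to $-1$.

The three quantities $w_e=J_{xy}\sigma_x\sigma_y$ on the $i$th small triangle
have product $f_i$. Its Boltzmann weight is therefore proportional to
\[
\prod_e(1+tw_e)=(1+f_it^3)\Big(1+a_i\sum_ew_e\Big),\qquad
a_i=\frac{1}{\kappa-f_i}.
\]
Multiply the three factors $1+a_i\sum_ew_e$ and average over the $\mu_i$. Each
small triangle supplies at most one bond, and each $\mu_i$ must occur an even
number of times. Apart from the term $1$, the surviving terms are as follows.
The inner triangle gives $sf_1f_2f_3\,a_1a_2a_3$. The path $(S_i,\mu_k,S_j)$
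gives $a_ia_jb_{ij}$. The path $(S_i,\mu_j,\mu_i,S_j)$ gives
$sf_k\,a_1a_2a_3\,b_{ij}$. Up to a positive factor depending only on the type
and on $T$, the weight of the cell is thus
\begin{equation}\label{W}
W=1+\sum_{i<j}\gamma_{ij}b_{ij},\qquad
\gamma_{ij}=\frac{\kappa-(1-s)f_k}{\prod_{l}(\kappa-f_l)+sf_1f_2f_3}>0 .
\end{equation}

For $s=+1$ the three coefficients have a common value $\gamma$. For
$n=0,1,2,3$, respectively,
\begin{equation}\label{plus}
1/\gamma=\kappa^2-3\kappa+3,\quad \kappa^2-\kappa-1,\quad
\kappa^2+\kappa-1,\quad \kappa^2+3\kappa+3 ,
\end{equation}
so that $\gamma\le1,\ 1,\ 1/5,\ 1/13$.

For $s=-1$ the coefficients are again equal when $n=0$ or $n=3$, with
\begin{equation}\label{minus03}
\gamma=\frac{1}{\kappa^2-\kappa+1}\le\frac13\quad(n=0),\qquad
\gamma=\frac{1}{\kappa^2+\kappa+1}\le\frac17\quad(n=3).
\end{equation}
In the remaining two cases, label the corners so that $f_1=f_2\ne f_3$. Then
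$\gamma_{13}=\gamma_{23}$, and
\begin{eqnarray}
(\gamma_{12},\gamma_{13})
=\frac{(\kappa+2,\ \kappa-2)}{\kappa^3-\kappa^2-\kappa+2}\qquad(n=1),
\label{minus1}\\
(\gamma_{12},\gamma_{13})
=\frac{(\kappa-2,\ \kappa+2)}{\kappa^3+\kappa^2-\kappa-2}\qquad(n=2).
\label{minus2}
\end{eqnarray}

Next, we introduce clusters. The construction is that of Edwards and
Sokal~\cite{es}, applied to whole cells in the manner of Kandel, Ben-Av and
Domany~\cite{kbd}. With $I(\cdot)$ denoting an indicator, (\ref{W}) reads
\begin{eqnarray}
W=(1-\gamma)+4\gamma\,I(b_{12}=b_{13}=b_{23}=1)\qquad(s=+1),\label{dplus}\\
W=\Big(1-\sum_{i<j}\gamma_{ij}\Big)+\sum_{i<j}2\gamma_{ij}\,I(b_{ij}=1)
\qquad(s=-1).\label{dminus}
\end{eqnarray}
In each line the constant term is itself a value of $W$, so all terms are
non-negative. Given the couplings and the corner spins, select one term in
each cell, independently, with probability proportional to its value. The
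indicator in (\ref{dplus}) \emph{links} all three pairs of corners. An
indicator in (\ref{dminus}) links the pair $ij$. A constant term links
nothing. Given the links, the distribution of the spins is invariant under
reversal of any cluster of linked corners.

Let $x$ and $y$ be sites of different cells $X$ and $Y$. Given all corner
spins, $\sigma_x$ and $\sigma_y$ are independent. The conditional mean of
$\sigma_x$ is an odd function of the corner spins of $X$, and similarly for
$\sigma_y$. If no cluster meets both $X$ and $Y$, reversing all clusters that
meet $X$ changes the sign of the product of these two means. Therefore
\begin{equation}\label{conn}
[\,|\langle\sigma_x\sigma_y\rangle|\,]\le
\Pr(\mbox{some cluster meets both $X$ and $Y$}),
\end{equation}
where $\Pr$ includes the disorder average.

The links in different cells are dependent. We now construct for each cell a
random set of \emph{allowed} pairs which contains all its linked pairs, in
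such a way that the sets of different cells are independent. Fix the types of
all cells. In cases (i)--(iv) below, the selection of a term is made with a
private random variable of the cell, independent of the couplings and spins.
The allowed set is a function of that variable and the type alone.

(i) Let $s=+1$ and $n\ne2$. For $n=0,1$, allow all pairs. For $n=3$, the
probability of selecting the indicator is at most
$4\gamma/(1+3\gamma)\le1/4$. So we may allow all pairs with probability $1/4$,
and none otherwise.

(ii) Let $s=-1$ and $n=0$ or $3$. Either no $b_{ij}$ equals $1$, and nothing
is linked, or exactly two do. In the latter case, one of these two pairs,
chosen uniformly, is linked with total probability $4\gamma/(1+\gamma)$. Make
the choice by ranking the three pairs at random and taking the higher-ranked
of the two candidates. The lowest-ranked pair is then never linked. For $n=0$,
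allow the other two. For $n=3$ we have $4\gamma/(1+\gamma)\le1/2$, so we allow
those two with probability $1/2$, and none otherwise.

(iii) Let $s=-1$ and $n=1$. When $b_{13}=1$, the weight $W$ is either
$1+\gamma_{12}$ or $1+2\gamma_{13}-\gamma_{12}$, and the second value is the
smaller. By (\ref{minus1}), the pair $13$ is linked with probability at most
\[
\frac{2\gamma_{13}}{1+2\gamma_{13}-\gamma_{12}}
=\frac{2(\kappa-2)}{\kappa^3-\kappa^2-4}
=\frac{2}{\kappa^2+\kappa+2}\le\frac14 ,
\]
whatever the spins are. The same holds for $23$. Using a variable $U$ uniform
on $[0,1)$, we can select $13$ only when $U<1/4$, and $23$ only when
$1/4\le U<1/2$. Allow these pairs on those two events, and always allow $12$.

(iv) Let $s=-1$ and $n=2$. When $b_{12}=1$, we have $W=1+\gamma_{12}$. By
(\ref{minus2}), the pair $12$ is linked with probability at most
$2(\kappa-2)/(\kappa^3+\kappa^2-4)$, which is smaller than the bound in (iii).
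Allow $12$ with probability $1/4$, and always allow $13$ and $23$.

(v) Let $s=+1$ and $n=2$, so that $\gamma\le1/5$. Here we also average over the
signs $\epsilon_{ij}$, as was done for single bonds in~\cite{gkn,dsg}. Given
the types, the joint law of all signs $\epsilon$ and all corner spins is
proportional to $\prod W/Z(\epsilon)$, where
$Z(\epsilon)=\sum_{S}\prod W$ and the products run over cells. Condition on
all corner spins, on the signs in all other cells, and on the links in all
other cells of this kind. The four possible sign triples of our cell give the
four possible triples $(b_{ij})$. One of them has $W=1+3\gamma$ and three have
$W=1-\gamma$. Since $(1+3\gamma)/(1-\gamma)\le2$, the four corresponding values
of $Z$ are within a factor $2$ of each other. The conditional probability that
the cell is linked is consequently at most
\begin{equation}\label{twosevenths}
\frac{4\gamma}{(1+3\gamma)+\frac32(1-\gamma)}
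=\frac{8\gamma}{5+3\gamma}\le\frac27 .
\end{equation}
Revealing these cells one at a time, we can dominate their link indicators by
independent variables of mean $2/7$. These are also independent of the private
variables in (i)--(iv). Allow all pairs when the dominating variable is $1$,
and none otherwise.

Given the types, the allowed sets are independent, and the law of each depends
only on the type of its own cell. They thus remain independent after averaging
over the types. Let $h_m$ be the probability that the allowed set contains at
least one of $m$ prescribed pairs. By symmetry, it does not matter which pairs
are prescribed. Table~\ref{tab} gives
\begin{equation}\label{h}
h_1=\frac{69}{112}<0.617,\qquad h_2=\frac{339}{448}<0.757,\qquad
h_3=\frac{353}{448}<0.788 .
\end{equation}
None of these numbers depends on the temperature.

\begin{table}[htbp]
\caption{\label{tab}The probabilities $h_m$ conditional on $s$ and $n$,
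averaged over the positions of the frustrated small triangles.}
\begin{center}
\begin{tabular}{cccccc}
\hline
$s$ & $n$ & probability & $h_1$ & $h_2$ & $h_3$\\
\hline
$+$ & $0,1$ & $4/16$ & $1$   & $1$   & $1$\\
$+$ & $2$   & $3/16$ & $2/7$ & $2/7$ & $2/7$\\
$+$ & $3$   & $1/16$ & $1/4$ & $1/4$ & $1/4$\\
$-$ & $0$   & $1/16$ & $2/3$ & $1$   & $1$\\
$-$ & $1$   & $3/16$ & $1/2$ & $5/6$ & $1$\\
$-$ & $2$   & $3/16$ & $3/4$ & $1$   & $1$\\
$-$ & $3$   & $1/16$ & $1/3$ & $1/2$ & $1/2$\\
\hline
\end{tabular}
\end{center}
\end{table}

We now compare with bond percolation, using the replacement idea of
McDiarmid~\cite{mcd} and Wierman~\cite{subst}. The cells are the vertices of a
honeycomb lattice, and the corners are its edges. A shortest chain of links
from a corner of $X$ to a corner of $Y$ uses each cell at most once. Indeed, a
cell with two linked pairs has all three pairs linked, so a second use could be
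cut out. The event in (\ref{conn}) therefore implies the event ${\cal E}$ that
these two sets of corners are joined by a chain of allowed pairs lying in
distinct cells.

Fix the allowed sets of all cells but one. Then either ${\cal E}$ occurs
regardless of the remaining cell, or it occurs exactly when the allowed set of
that cell meets a certain family of pairs, possibly empty. Hence
$\Pr({\cal E})$ does not decrease if the law of that cell is replaced by a
symmetric law with larger $h_1$, $h_2$ and $h_3$.

For the new law, open each of the three half-edges at the cell independently
with probability $r=4/5$, and allow a pair when both its half-edges are open.
Its values of $h_1,h_2,h_3$ are
\[
r^2=0.64,\qquad 2r^2-r^3=0.768,\qquad 3r^2-2r^3=0.896 ,
\]
and each exceeds its counterpart in (\ref{h}). Make this replacement in every
cell in turn. Along a chain of allowed pairs, each edge between consecutive
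cells now has both halves open. Such edges form independent bond percolation
with $p=r^2=0.64$. Writing $\tilde X$ for the set consisting of $X$ and its
three neighbours, we obtain
\begin{equation}\label{final}
[\,|\langle\sigma_x\sigma_y\rangle|\,]\le
{\Pr}_{p=0.64}(\tilde X\mbox{ is connected to }\tilde Y).
\end{equation}
Since $0.64<1-2\sin(\pi/18)$, the right-hand side decays exponentially.
Theorem 1 follows.

We turn to Theorem 2. Put $z={\rm e}^{-4\beta}$. The three strong bonds of a
block form a path through its four sites. Describe the block by one reference
spin and by the list of its unsatisfied strong bonds, and call it
\emph{defective} if this list is not empty.

Fix the couplings and the spins outside the block. Each strong bond has a side
of the path containing at most two sites. Reversing these spins changes the
state of that strong bond, of no other strong bond, and of at most five unit
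bonds. Repeating this maps the two configurations with a given list of $m$
unsatisfied strong bonds bijectively to the two non-defective configurations.
The energy falls by at least $2m(\lambda-5)\ge32m$. The conditional odds that
the block is defective are therefore at most
\begin{equation}\label{delta}
\delta=(1+z^8)^3-1 .
\end{equation}
For every choice of couplings, the defect indicators are thus dominated by
independent variables $D_B$ with odds $\delta$, one for each block $B$. Their
law does not depend on the couplings, so they are independent of the couplings.

Given all the lists, the reference spins form an Ising model on the square
lattice of blocks. Two unit bonds join neighbouring blocks, so its couplings
are $0$ or $\pm2$. For an edge $e$ of this lattice, let $A_e=1$ if the coupling
is non-zero when neither block is defective, and $A_e=0$ otherwise. Different
edges involve different pairs of unit bonds, so the $A_e$ are independent and
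fair. In the Edwards--Sokal representation, each satisfied non-zero bond is
opened by an independent coin with success probability $1-z$. As in
(\ref{conn}), $[\,|\langle\sigma_x\sigma_y\rangle|\,]$ is at most the
probability that the blocks of $x$ and $y$ are connected. An edge $e=BB'$ can
be open only if its coin succeeds and $\max(A_e,D_B,D_{B'})=1$.

If $z>1/2$, the successful coins alone form a subcritical percolation. Suppose
then that $z\le1/2$. Represent $A_e$ as $\max(A_{e,B},A_{e,B'})$, with
independent variables of mean $a=1-2^{-1/2}$; note that $a^3>1/40$. Reveal the
four variables $\max(A_{e,B},D_B)$ at a block $B$ one at a time. If an earlier
one is $0$, the next is $0$ with probability $1-a$. If all $j\le3$ earlier ones
are $1$, the next is $0$ with probability
\[
(1-a)\frac{a^j}{a^j+\delta}\ge\frac{1-a}{1+40\delta}.
\]
Different blocks are independent, and $(1-a)^2=1/2$. The open edges are
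therefore dominated by independent bond percolation with
\begin{equation}\label{p}
p=(1-z)\left(1-\frac{1}{2(1+40\delta)^2}\right)\le\frac12(1-z)(1+80\delta).
\end{equation}
For $z\le1/2$ we have $\delta\le3.02\,z^8$ and $z^7(1-z)\le1/256$. Hence
$80\delta(1-z)\le(242/256)z<z$, and (\ref{p}) gives $p<1/2$. This proves
Theorem 2.

In conclusion, $T_{\rm c}=0$, which the scaling analysis of~\cite{reply} could
only show to be possible, holds rigorously for the $\pm J$ model on the
triangulated kagome lattice and for a periodically modulated $\pm J$ model on
the square lattice. In both models the ferromagnet with the same bond strengths
has an ordered phase, so it is frustration that removes the transition. The
proofs use the local structure of these two models and do not reach the uniform
square lattice studied in~\cite{reply,comment,ks}. Nor do they decide the value
of $\eta$ for that lattice at $T=0$. On the triangulated kagome lattice,
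Theorem 1 shows that $\chi_{\rm SG}$ is bounded even at $T=0$. A critical form
such as (\ref{form}) at zero temperature is therefore not shared by all
two-dimensional $\pm J$ models.

\end{document}
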